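\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ob}[thm]{Observation}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\Om}{\Omega}
\newcommand{\vk}{\varkappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\addN}{\operatorname{add}(\mathcal{N})}
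\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\ls}{span}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Interacting Fock Spaces: Embeddings and Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gerhold and Skeide proved that every interacting Fock space embeds into the completion of a full Fock space, where its creators take the form $\vk\ell^*(x)$. They also showed that some interacting Fock spaces are not regular: Their inner product is not induced by a positive operator on a full Fock space, however the creators are parametrized. They asked which spaces are regular, in particular among those with bounded creators.

We sharpen the first result and turn the second into a characterization. The embedding can always be chosen adjointable and with values in the algebraic Fock space. Regularity is equivalent to a family of inequalities for finite matrices of correlations. This holds for all interacting Fock spaces, and for a norm-complete space of creators the inequalities involve no auxiliary choice. For a continuous parametrization by a Hilbert space, a change of parametrization never produces regularity.

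We also determine how many linearly independent creators it takes to be irregular. The minimum is $\aleph_1$ in general, the additivity of Lebesgue measure for bounded creators on a separable space, and the bounding number for finite-dimensional particle sectors. Finally, we decide regularity for full interacting Fock spaces, for adjointable bounded full ones, and for interacting Fock $2$--spaces. This answers several of the open problems of Gerhold and Skeide.
\end{abstract}

\section{Introduction}\label{intro}

Interacting Fock spaces go back to Accardi, Lu, and Volovich \cite{ALV97}. We use the abstract definition of Gerhold and Skeide \cite[Definitions 3.1 and 3.2]{GS18}. Direct sums and tensor products of pre-Hilbert spaces are algebraic.

\begin{defi}
An \hl{interacting Fock space} is a direct sum $\cI=\bigoplus_{n\in\N_0}H_n$ of pre-Hilbert spaces, with $H_0=\Om\C$ for a unit vector $\Om$, together with a vector space $A^*$ of linear operators on $\cI$, the \hl{creators}, such that $\ls A^*H_n=H_{n+1}$ for all $n$. It is \hl{bounded} (\hl{adjointable}) if every creator is bounded (has an adjoint on $\cI$).

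A \hl{basing} is a linear surjection $a^*\colon H\to A^*$ from a pre-Hilbert space $H$. On the full Fock space $\sF(H)=\Om\C\oplus\bigoplus_{n\in\N}H^{\otimes n}$ it determines a map $\Lambda=\bigoplus_n\Lambda_n\colon\sF(H)\to\cI$ by $\Lambda\Om=\Om$ and
\[
\Lambda_n(x_n\otimes\ldots\otimes x_1)=a^*(x_n)\ldots a^*(x_1)\Om .
\]
The basing is \hl{regular} if $\Lambda$ has an adjoint $\cI\to\ol{\sF(H)}$. The space $\cI$ is \hl{regular} if it has a regular basing.
\end{defi}

A basing is regular precisely when $\AB{\Lambda\bullet,\Lambda\bullet}=\AB{\bullet,L\bullet}$ for a positive operator $L\colon\sF(H)\to\ol{\sF(H)}$; see \cite[Corollary 2.6]{GS18}. So the regular spaces are those obtained by the usual construction, which deforms the inner product of a full Fock space by a positive operator.

The central result of \cite{GS18} (Theorems 3.4, 4.3, and 4.8), which builds on Accardi and Skeide \cite{AS08}, provides for every $\cI$ a basing and an isometry $\xi\colon\cI\to\ol{\sF(H)}$ with
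\begin{equation}\label{squeeze}
\xi a^*(x)\xi^*=\vk\ell^*(x).
\end{equation}
Here $\ell^*(x)X=x\otimes X$, and $\vk$ is a densely defined operator called the \hl{squeezing}. Regularity is a stronger requirement than the existence of such an embedding, and \cite[Theorem 3.5]{GS18} shows that it can fail for every basing. In the positive direction, \cite[Corollary 8.15]{GS18} proves regularity for the so-called $2$--spaces of countable Hamel dimension. Finding the dividing line is the subject of Open Problems 3 and 10--13 there. We are not aware of later work on these problems.

Our answer is in terms of the following quantity.

\begin{defi}\label{inddefi}
For a linear map $C\colon\C^m\to(\C^d)^{\otimes n}$ put
\[
\nu_n(C):=\inf_\rho\,\norm{(\rho^{-1/2})^{\otimes n}C}_2 ,
\]
where $\norm{\bullet}_2$ is the Hilbert--Schmidt norm and $\rho$ runs through the positive definite $d\times d$ matrices of trace $1$. The \hl{index} $\ind_n(S,D)\in[0,\infty]$ of subsets $S\subset A^*$ and $D\subset H_n$ is the supremum of $\nu_n(C)$ over all matrices
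\begin{equation}\label{corr}
C_{(i_n,\ldots,i_1),j}=\sqrt{p_{i_n}\ldots p_{i_1}\pi_j}\;\AB{a_{i_n}\ldots a_{i_1}\Om,Y_j}
\end{equation}
formed from finite families $a_1,\ldots,a_d\in S$ and $Y_1,\ldots,Y_m\in D$ and probability vectors $(p_i)$ and $(\pi_j)$.
\end{defi}

\begin{thm}\label{mainthm}
Let $\cI$ be an interacting Fock space.
\begin{enumerate}
\item[\textup{(A)}]
There are an injective basing and an adjointable, even, vacuum-preserving isometry $\xi$ from $\cI$ into the algebraic Fock space $\sF(H)$. Equation \eqref{squeeze} holds with an operator $\vk\colon\sF(H)\to\sF(H)$.
\item[\textup{(B)}]
$\cI$ is regular if and only if there are spanning sets $S$ of $A^*$ and $D_n$ of $H_n$ such that $\ind_n(S,D_n)<\infty$ for all $n\in\N$.
\item[\textup{(C)}]
Suppose $\cI$ is bounded and $A^*$ is complete in the operator norm. Then $\cI$ is regular if and only if for each $n\in\N$ there is a constant $c_n$ such that
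\[
\nu_n\Bigl(\bigl(\AB{a_{i_n}\ldots a_{i_1}\Om,\,b_{j,n}\ldots b_{j,1}\Om}\bigr)_{(i_n,\ldots,i_1),j}\Bigr)
\le c_n\Bigl(\sum_i\norm{a_i}^2\Bigr)^{\frac n2}\Bigl(\sum_j\prod_{k=1}^n\norm{b_{j,k}}^2\Bigr)^{\frac12}
\]
for all finite families of creators $a_i$ and $b_{j,k}$.
\end{enumerate}
\end{thm}

Without completeness, regularity is sensitive to the Hamel dimension $\dim A^*$. Let $\addN$ be the least number of Lebesgue null sets whose union is not null. Let $\fb$ be the least cardinality of a subset of $\N^\N$ that is not eventually dominated by a single function. One has $\aleph_1\le\addN\le\fb\le2^{\aleph_0}$; see \cite{BJ95}.

\begin{thm}\label{threshthm}
The least value of $\dim A^*$ for an irregular interacting Fock space is
\begin{enumerate}
\item $\aleph_1$ among all spaces, and also among the bounded adjointable ones and among the separable adjointable ones;
\item $\addN$ among the spaces that are both bounded and separable;
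\item $\fb$ among the spaces all of whose $H_n$ are finite-dimensional.
\end{enumerate}
A bounded space all of whose $H_n$ are finite-dimensional is always regular.
\end{thm}

In particular, the usual axioms of set theory do not decide whether every bounded separable interacting Fock space with $\dim A^*=\aleph_1$ is regular.

\medskip
Section \ref{embSEC} contains the short proof of (A). In Section \ref{critSEC} we prove (B), and in Section \ref{complSEC} a more general form of (C). Together, (B) and (C) answer Open Problem 3 of \cite{GS18}. A first consequence is that every space with countably many linearly independent creators is regular. This carries the positive result for $2$--spaces over to all spaces, as asked for $n$--spaces in Open Problem 13.

Sections \ref{fullSEC} and \ref{twoSEC} treat concrete classes. Open Problems 10 and 12 both have a negative answer. We determine the regular members among all adjointable spaces of the first problem and among all spaces of the second. In Section \ref{threshSEC} we prove Theorem \ref{threshthm}, and we show that $\addN$ is also the threshold for choosing $\vk$ contractive when $A^*$ is norm-separable. Section \ref{olSEC} says what is left open.

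\begin{rem}
Several ideas come from elsewhere. The passage from inequalities to a Hilbertian seminorm follows the pattern of Pietsch's domination theorem \cite{Pie67}. A Kwapie\'n-type theorem for a different class of multilinear maps is in \cite{FG18}. The convexity we need is a special case of a theorem of Ando \cite{And79}. The number $\nu_n$ is a relative of the minimized R\'enyi mutual information of order two; see Burri \cite{Bur24}. The countable covers in Theorem \ref{critthm} are modeled on Kelley's criterion for the existence of strictly positive measures \cite{Kel59}, and the choice of weights in its proof extends that in \cite[Theorem 8.14]{GS18}. Lemma \ref{contlem} adapts Simon's regular part of a quadratic form \cite{Sim78}. Majorizing a single bilinear form by a norm is a classical problem; see Wittstock \cite{Wit66}.
\end{rem}

\noindent\textbf{Notation.}
Inner products are linear in the second argument, $\N=\{1,2,\ldots\}$, and $\dim$ always means Hamel dimension. We write $\norm{\bullet}_p$ for the Schatten (quasi-)norms and $yz^*$ for the operator $x\mapsto y\AB{z,x}$. The vector space with basis $(\delta_s)_{s\in S}$ is $\C^{(S)}$.

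A seminorm $q$ on a vector space $V$ is \hl{Hilbertian} if it comes from a semiinner product. It then induces a Hilbertian seminorm $q^{\otimes n}$ on $V^{\otimes n}$. We identify an $n$--linear form $\Phi$ on $V$ with a functional on $V^{\otimes n}$, and let $\norm{\Phi}_q\in[0,\infty]$ be the least $c$ with $|\Phi(X)|\le c\,q^{\otimes n}(X)$ for all $X$. Thus $\norm{\Phi}_q$ is the Hilbert--Schmidt norm of $\Phi$. If $G$ is the Hausdorff completion of $(V,q)$ and $\norm{\Phi}_q<\infty$, then $\Phi=\AB{\zeta,\bullet}$ for a vector $\zeta\in\ol{G^{\otimes n}}$ of length $\norm{\Phi}_q$. Two facts will be used without comment: $q\le cq'$ implies $\norm{\Phi}_{q'}\le c^n\norm{\Phi}_q$, and pulling back both $\Phi$ and $q$ along a linear map does not increase $\norm{\Phi}_q$.

\section{Squeezings: Algebraic embeddings}\label{embSEC}

Embeddings into the uncompleted Fock space were obtained in \cite[Theorem 5.3]{AS08} for basings of countable Hamel dimension. They always exist, because the space $H$ can be made to contain $\cI$.

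\begin{lem}\label{emblem}
Let $a^*\colon H\to A^*$ be a basing, where $H=G\oplus\cI$ for some pre-Hilbert space $G$. Then there is an adjointable, even, vacuum-preserving isometry $\xi\colon\cI\to\sF(H)$.
\end{lem}

\begin{proof}
Let $e\in H$ be a unit vector. Put $\xi\Om:=\Om$ and $\xi X:=X\otimes e^{\otimes(n-1)}$ for $X\in H_n\subset H$, $n\ge1$. This is an isometry. Its adjoint sends $x_n\otimes\ldots\otimes x_1$ to $P_nx_n\prod_{k<n}\AB{e,x_k}$, where $P_n$ is the projection of $H$ onto its summand $H_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}\textup{(A)}]
Put $d:=\dim A^*$, so that $\dim H_n\le d^n$. If $d$ is finite, let $H$ be $A^*$ with any inner product. Then there are isometries $H_n\to H^{\otimes n}$, and they are adjointable since the spaces are finite-dimensional. If $d$ is infinite, then $H:=\C^{(d)}\oplus\cI$ has dimension $d$. We take any linear bijection $a^*\colon H\to A^*$ and apply Lemma \ref{emblem}.

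In both cases, define $\vk$ on $\sF(H)=\Om\C\oplus(H\otimes\sF(H))$ as in \cite[Theorem 4.3]{GS18} by
\begin{equation}\label{kdef}
\vk\Om:=\Om,\qquad\vk(x\otimes Z):=\xi a^*(x)\xi^*Z .
\end{equation}
This operator maps $\sF(H)$ into itself and satisfies \eqref{squeeze}.
\end{proof}

\begin{ob}\label{extob}
Lemma \ref{emblem} also applies to any given basing $G\to A^*$, once we extend it by $0$ to $G\oplus\cI$. The extension of a regular basing is regular. If the multiplication $\mu\colon G\otimes\cI\to\cI$, $x\otimes X\mapsto a^*(x)X$, is a contraction, then by \eqref{kdef} so is $\vk$.
\end{ob}

\section{Regularity: The criterion}\label{critSEC}

For $n\in\N$ and $Y\in H_n$, define an $n$--linear form on $A^*$ by
\[
\Phi_Y(a_n,\ldots,a_1):=\AB{Y,a_n\ldots a_1\Om}.
\]
Given a linear map $\theta\colon V\to A^*$, we use the same symbol for the pull-back of $\Phi_Y$ to $V$. A Hilbertian seminorm $q$ on $V$ is \hl{regularizing} if $\norm{\Phi_Y}_q<\infty$ for all $n$ and all $Y\in H_n$. It is enough to check this for $Y$ in a spanning set of each $H_n$.

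\begin{lem}\label{semilem}
Let $\theta\colon V\to A^*$ be any linear surjection. Then $\cI$ is regular if and only if $V$ carries a regularizing seminorm.
\end{lem}

\begin{proof}
By the Riesz representation theorem, a basing $a^*\colon H\to A^*$ is regular if and only if the norm of $H$ is regularizing. In that case, pull the norm back along a linear map $j\colon V\to H$ with $a^*j=\theta$. Conversely, adding an inner product to the semiinner product of a regularizing seminorm on $V$ turns $\theta$ into a regular basing.
\end{proof}

\begin{ob}\label{sliceob}
Let $q$ be regularizing, $X\in H_m$, and $Y\in H_{m+n}$. Then the form $(a_n,\ldots,a_1)\mapsto\AB{Y,a_n\ldots a_1X}$ has finite norm with respect to $q$. Indeed, it is a finite sum of forms obtained from $\Phi_Y$ by fixing $m$ arguments.
\end{ob}

We need one estimate for $\nu_n$. If $G$ is a Hilbert space and $T\colon G\to\C^d$ and $R\colon\C^m\to\ol{G^{\otimes n}}$ are bounded, then
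\begin{equation}\label{fact}
\nu_n(T^{\otimes n}R)\le\norm{T}_2^n\norm{R}_2 .
\end{equation}
To see this, assume $\norm{T}_2=1$ and take $\rho=(TT^*+\ve)/(1+d\ve)$. Then $\norm{\rho^{-1/2}T}^2\le1+d\ve$, and we let $\ve\to0$.

The next proposition identifies the index as the value of an optimization problem over seminorms. For $S\subset A^*$, we map $\C^{(S)}$ to $A^*$ by $\delta_s\mapsto s$.

\begin{prop}\label{minimaxprop}
Let $S\subset A^*$, $D\subset H_n$, and $0\le c<\infty$. Then $\ind_n(S,D)\le c$ if and only if there is a Hilbertian seminorm $q$ on $\C^{(S)}$ with
\[
q(\delta_s)\le1\quad(s\in S),\qquad\norm{\Phi_Y}_q\le c\quad(Y\in D).
\]
\end{prop}

\begin{proof}
Suppose $q$ is given. Let $G$ be the Hausdorff completion and write $\Phi_Y=\AB{\zeta_Y,\bullet}$. For data as in \eqref{corr}, define $W\colon\C^d\to G$ by $We_i=\sqrt{p_i}\,\delta_{a_i}$ and $R\colon\C^m\to\ol{G^{\otimes n}}$ by $Re_j=\sqrt{\pi_j}\,\zeta_{Y_j}$. Then $C=(W^*)^{\otimes n}R$ with $\norm{W}_2\le1$ and $\norm{R}_2\le c$. So $\nu_n(C)\le c$ by \eqref{fact}.

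For the converse we may assume $S$ and $D$ nonempty. We first treat finite sets $S=\{a_1,\ldots,a_d\}$ and $D=\{Y_1,\ldots,Y_m\}$. Let $t_j\in(\C^d)^{\otimes n}$ have the entries $\AB{a_{i_n}\ldots a_{i_1}\Om,Y_j}$, so that $\Phi_{Y_j}=\AB{t_j,\bullet}$. If $q$ has a positive definite Gram matrix $Q$, then
\[
\norm{\Phi_{Y_j}}_q^2=f_j(Q):=\AB{t_j,(Q^{-1})^{\otimes n}t_j}.
\]
The function $f_j$ is convex. Indeed, two positive definite matrices $Q_0,Q_1$ can be diagonalized by the same congruence. Therefore $f_j((1-s)Q_0+sQ_1)$ is a combination, with nonnegative coefficients, of products of $n$ functions of the form $((1-s)\alpha+s\beta)^{-1}$ with $\alpha,\beta>0$. Such products are logarithmically convex in $s$, hence convex.

It follows that
\[
\mathcal K:=\bigl\{(u,v)\in\R^d\times\R^m\colon\text{some }Q>0\text{ has }Q_{ii}\le u_i\text{ and }f_j(Q)\le v_j\text{ for all }i,j\bigr\}
\]
is convex. It is also nonempty, contained in the nonnegative orthant, and stable under increasing coordinates. We claim that $(1,\ldots,1,c^2,\ldots,c^2)$ lies in its closure. Otherwise, separation gives $\alpha\in\R^d$ and $\beta\in\R^m$ with
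\begin{equation}\label{sep}
\inf_{(u,v)\in\mathcal K}\Bigl(\sum_i\alpha_iu_i+\sum_j\beta_jv_j\Bigr)>\sum_i\alpha_i+c^2\sum_j\beta_j .
\end{equation}
All $\alpha_i,\beta_j$ are nonnegative, since the infimum is not $-\infty$. Increasing them slightly does not decrease the left side, so we may assume they are strictly positive. Normalize $\alpha$ and $\beta$ to probability vectors $p$ and $\pi$, put $P:=\operatorname{diag}(p_i)$, and let $C$ be the matrix \eqref{corr}. Its $j$th column is $\sqrt{\pi_j}\,(P^{1/2})^{\otimes n}t_j$. Given $\ve>0$, choose $\rho$ with $\norm{(\rho^{-1/2})^{\otimes n}C}_2^2\le c^2+\ve$. Then $Q:=P^{-1/2}\rho P^{-1/2}$ satisfies
\[
\sum_ip_iQ_{ii}=\tr\rho=1,\qquad\sum_j\pi_jf_j(Q)=\norm{(\rho^{-1/2})^{\otimes n}C}_2^2\le c^2+\ve .
\]
For small $\ve$ this contradicts \eqref{sep}, and the claim follows.

So there are matrices $Q_k>0$ with diagonal entries at most $1+\frac1k$ and $f_j(Q_k)\le c^2+\frac1k$. A cluster point $Q\ge0$ has diagonal entries at most $1$ and satisfies
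\begin{equation}\label{closedcond}
|\Phi_Y(X)|^2\le c^2\AB{X,Q^{\otimes n}X}
\end{equation}
for all $Y\in D$ and all $X$. This settles the finite case.

In general, the positive semidefinite kernels $Q$ on $S$ with diagonal at most $1$ form a compact space under pointwise convergence. For each $Y\in D$ and $X\in(\C^{(S)})^{\otimes n}$, the condition \eqref{closedcond} is closed and involves only finitely many points of $S$. Finitely many of these conditions can be met simultaneously, by the finite case and extension by zero. By compactness, one kernel meets them all.
\end{proof}

The following theorem contains Theorem \ref{mainthm}(B).

\begin{thm}\label{critthm}
For an interacting Fock space $\cI$ the following are equivalent:
\begin{enumerate}
\item $\cI$ is regular.
\item There are spanning sets $S\subset A^*$ and $D_n\subset H_n$ with $\ind_n(S,D_n)\le1$ for all $n\in\N$.
\item There are increasing sequences $S_1\subset S_2\subset\ldots$ and $D_{n,1}\subset D_{n,2}\subset\ldots$ whose unions span $A^*$ and $H_n$, respectively, such that $\ind_n(S_l,D_{n,l})<\infty$ for all $n,l\in\N$.
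\end{enumerate}
\end{thm}

\begin{proof}
Given a regularizing seminorm $q$ on $A^*$, put $S:=\{a\colon q(a)\le1\}$ and $D_n:=\{Y\in H_n\colon\norm{\Phi_Y}_q\le1\}$. These sets are spanning, and Proposition \ref{minimaxprop} gives (2). Constant sequences show that (2) implies (3).

Assume (3), and put $c_{n,l}:=\ind_n(S_l,D_{n,l})$, $S_0:=\emptyset$, $V_k:=\C^{(S_k\setminus S_{k-1})}$, and $V:=\bigoplus_kV_k$. The natural map $V\to A^*$ is onto. Proposition \ref{minimaxprop} gives seminorms $q_{n,l}$ on $V_1\oplus\ldots\oplus V_l$ that are at most $1$ on the basis vectors and for which the restriction of $\Phi_Y$ has norm at most $c_{n,l}$ whenever $Y\in D_{n,l}$. On $V_k$, define
\[
r_k^2:=\sum_{n\ge1}\sum_{l\ge k}2^{-n-l}q_{n,l}^2 .
\]
This is finite, because $q_{n,l}(\sum_sx_s\delta_s)\le\sum_s|x_s|$. Choose numbers $w_l\ge1$ such that
\[
w_l\ge2^l\,l^n\,2^{n(n+l)}c_{n,l}^2\qquad\text{for all }n\le l,
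\]
and put $q(\sum_kx_k)^2:=\sum_kw_kr_k(x_k)^2$ for $x_k\in V_k$.

Fix $n$ and $Y\in D_{n,m}$; we may assume $m\ge n$. The blocks $V_{k_n}\otimes\ldots\otimes V_{k_1}$ are orthogonal for $q^{\otimes n}$. Hence $\norm{\Phi_Y}_q^2$ is the sum of the squared norms of the restrictions of $\Phi_Y$ to the blocks. For a given block put $l:=\max\{m,k_1,\ldots,k_n\}$. We have $Y\in D_{n,l}$ and $r_{k_i}^2\ge2^{-n-l}q_{n,l}^2$ on $V_{k_i}$, so the block contributes at most
\[
\frac{2^{n(n+l)}c_{n,l}^2}{w_{k_1}\ldots w_{k_n}}.
\]
Only finitely many blocks have $l=m$. For each $l>m$ there are at most $l^n$ blocks, and each of them has a factor $w_l$ in the denominator. Together they contribute at most $2^{-l}$. So $q$ is regularizing, and $\cI$ is regular by Lemma \ref{semilem}.
\end{proof}

\begin{cor}\label{countcor}
If $\dim A^*\le\aleph_0$, then $\cI$ is regular.
\end{cor}

\begin{proof}
Every $H_n$ has countable dimension, too. So the sets in (3) can be chosen finite, and finite sets have finite index by Proposition \ref{minimaxprop}.
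\end{proof}

\begin{rem}\label{choicerem}
By the corollary, every countable set of creators generates a regular interacting Fock space, even inside an irregular one. A general criterion therefore cannot consist in testing these subspaces separately. In Theorem \ref{critthm} the global information is carried by the choice of the spanning sets. We show next that for complete spaces of creators there is a canonical choice.
\end{rem}

\section{Regularity: Complete spaces of creators}\label{complSEC}

\begin{defi}
A \hl{Banach parametrization} of $\cI$ is a linear surjection $\theta\colon E\to A^*$ from a Banach space $E$ such that for every $n$ the map $E^n\to H_n$, $(x_n,\ldots,x_1)\mapsto\theta(x_n)\ldots\theta(x_1)\Om$, is continuous.
\end{defi}

If $\cI$ is bounded and $A^*$ is norm-complete, then the identity of $A^*$ is an example. The definition also admits unbounded creators, such as those of the Boson Fock space over a Hilbert space.

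A regularizing seminorm on $E$ need not be continuous. However, its discontinuous part can be discarded.

\begin{lem}\label{contlem}
For every Hilbertian seminorm $q$ on a Banach space $E$ there is a continuous Hilbertian seminorm $q_0$ such that $\norm{\Phi}_{q_0}\le\norm{\Phi}_q$ for all continuous multilinear forms $\Phi$ on $E$.
\end{lem}

\begin{proof}
Let $j\colon E\to G$ be the canonical map into the Hausdorff completion of $(E,q)$. Let $M$ be the subspace of those $g\in G$ for which $x\mapsto\AB{g,jx}$ is continuous on $E$, and let $P$ be the projection onto $\ol M$. Then
\[
q_0(x):=\norm{Pjx}=\sup\bigl\{|\AB{g,jx}|\colon g\in M,\ \norm{g}\le1\bigr\}
\]
is Hilbertian. It is continuous by the uniform boundedness principle.

Let $\Phi$ be continuous and $n$--linear with $\norm{\Phi}_q<\infty$, and write $\Phi=\AB{\zeta,j^{\otimes n}\bullet}$. Contracting $\zeta$ in $n-1$ of its tensor factors with vectors from $jE$ gives an element of $M$. Since $jE$ is dense, $\zeta$ is fixed by $P$ acting on the remaining factor. This holds for each factor, so $P^{\otimes n}\zeta=\zeta$. Hence $|\Phi(X)|\le\norm{\zeta}\,\norm{(Pj)^{\otimes n}X}=\norm{\Phi}_q\,q_0^{\otimes n}(X)$.
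\end{proof}

\begin{thm}\label{banachthm}
Let $\theta\colon E\to A^*$ be a Banach parametrization. Let $B$ be the image of the closed unit ball of $E$, and put $B^n\Om:=\{b_n\ldots b_1\Om\colon b_k\in B\}$. The following are equivalent:
\begin{enumerate}
\item $\cI$ is regular.
\item $E$ carries a continuous regularizing seminorm.
\item $\ind_n(B,B^n\Om)<\infty$ for all $n\in\N$.
\end{enumerate}
\end{thm}

\begin{proof}
The forms $\Phi_Y$ are continuous on $E$. So (1) implies (2) by Lemmas \ref{semilem} and \ref{contlem}. Also, (3) implies (1) by Theorem \ref{critthm}.

Let $q$ be as in (2), scaled so that $q\le\norm{\bullet}$. For $y=(y_n,\ldots,y_1)\in E^n$ put $Y(y):=\theta(y_n)\ldots\theta(y_1)\Om$. Consider the continuous multilinear forms $y\mapsto\ol{\Phi_{Y(y)}(X)}$, where $X\in E^{\otimes n}$ and $q^{\otimes n}(X)\le1$. At each point $y$ they are bounded by $\norm{\Phi_{Y(y)}}_q<\infty$. By the uniform boundedness principle for multilinear forms, $\sup\{\norm{\Phi_Y}_q\colon Y\in B^n\Om\}<\infty$. Now choose for each $b\in B$ a preimage in the unit ball, pull $q$ back to $\C^{(B)}$, and apply Proposition \ref{minimaxprop}. This gives (3).
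\end{proof}

For $E=A^*$ with the operator norm, condition (3) is, by homogeneity, the inequality in Theorem \ref{mainthm}(C). So that part is proved as well.

\begin{cor}\label{hilbcor}
Let $a^*\colon H\to A^*$ be a basing on a Hilbert space that is also a Banach parametrization. If $\cI$ has any regular basing, then $a^*$ is regular.
\end{cor}

\begin{proof}
A continuous regularizing seminorm is dominated by a multiple of the norm of $H$. Hence that norm is regularizing.
\end{proof}

\begin{cor}
A space with a Banach parametrization $\theta\colon E\to A^*$ is regular if and only if, for every separable closed subspace $E_0\subset E$, the interacting Fock space generated from $\Om$ by $\theta(E_0)$ is regular.
\end{cor}

\begin{proof}
Regularizing seminorms restrict to subspaces. Conversely, if $\ind_n(B,B^n\Om)=\infty$, then countably many elements of $E$ suffice to witness this.
\end{proof}

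\section{Full interacting Fock spaces}\label{fullSEC}

When the sectors are finite-dimensional, regularity is a growth condition.

\begin{prop}\label{fdprop}
Suppose $H_n$ is finite-dimensional whenever $H_{n+1}\ne\{0\}$. Then $\cI$ is regular if and only if there are numbers $c_n>0$ such that
\[
\sup_n\frac{\norm{a\upharpoonright H_n}}{c_n}<\infty\qquad\text{for every }a\in A^*.
\]
In particular, $\cI$ is regular if it is bounded or if $H_n=\{0\}$ for some $n$.
\end{prop}

\begin{proof}
Given the $c_n$, put
\[
q(a)^2:=\sum_{n\colon H_{n+1}\ne\{0\}}\frac{\norm{a\upharpoonright H_n}_2^2}{2^n\,c_n^2\,\dim H_n}<\infty .
\]
This is a Hilbertian norm on $A^*$. If $H_{n+1}\ne\{0\}$ and $(X_i)$ is an orthonormal basis of $H_n$, then the multiplication $a\otimes Z\mapsto aZ=\sum_i(aX_i)\AB{X_i,Z}$ is a finite sum of bounded maps on $(A^*,q)\otimes H_n$. By induction, every $\Lambda_n$ is bounded for the basing $(A^*,q)$. So $q$ is regularizing.

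Conversely, let $q$ be regularizing. If some $H_n$ is zero, the condition holds trivially. Otherwise all $H_n$ are finite-dimensional, and by Observation \ref{sliceob} each matrix coefficient of $a\upharpoonright H_n$ is bounded by a multiple of $q(a)$. Hence $\norm{a\upharpoonright H_n}\le c_nq(a)$ for suitable $c_n$.
\end{proof}

Following \cite{GS18}, we call $\cI$ \hl{full} if $A^*$ consists of all linear operators on $\cI$ that raise the degree by one, and \hl{bounded full} if it consists of all bounded ones. Theorem 3.5 of \cite{GS18} says that a full space with all $H_n\ne\{0\}$ is irregular. Part (1) below completes that theorem, and part (2) answers Open Problem 10.

\begin{thm}\label{fullthm}\leavevmode
\begin{enumerate}
\item A full interacting Fock space is regular if and only if $\bigoplus_{n\colon H_{n+1}\ne\{0\}}H_n$ is finite-dimensional.
\item Let $\cI$ be bounded full and adjointable; adjointability is automatic if all $H_n$ are Hilbert spaces. Then $\cI$ is regular if and only if $H_n$ is finite-dimensional whenever $H_{n+1}\ne\{0\}$.
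\end{enumerate}
\end{thm}

\begin{proof}
Both conditions are sufficient by Proposition \ref{fdprop}. For necessity, let $q$ be a regularizing seminorm on $A^*$.

(1) Suppose the sum is infinite-dimensional. Choose linearly independent vectors $X_j\in H_{n_j}$ and unit vectors $Y_j\in H_{n_j+1}$ for $j\in\N$. By Observation \ref{sliceob}, there are $c_j>0$ with $|\AB{Y_j,aX_j}|\le c_jq(a)$ for all $a\in A^*$. By fullness, some $a\in A^*$ satisfies $aX_j=jc_jY_j$ for all $j$. Then $q(a)\ge j$ for all $j$, which is impossible.

(2) Let $n\ge1$ and $H_{n+1}\ne\{0\}$, and choose unit vectors $X\in H_{n-1}$ and $Y\in H_{n+1}$. For $z\in\ol{H_n}$, the operator $Yz^*$ is a creator whose adjoint sends $Y$ to $z$. So $H_n$ is complete. Let $H_n'$ be its dual Hilbert space, with functionals extended by zero to the other sectors. Map $E:=H_n\oplus H_n'$ into $A^*$ by $\theta(z,f):=zX^*+Yf$. The bilinear form
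\[
\Phi\bigl((z,f),(z',f')\bigr):=\AB{Y,\theta(z,f)\theta(z',f')X}=f(z')
\]
is continuous on $E$. By Observation \ref{sliceob}, it has finite norm with respect to $q\circ\theta$. By Lemma \ref{contlem}, it is Hilbert--Schmidt for the Hilbert space norm of $E$. The square of this Hilbert--Schmidt norm is the number of elements of an orthonormal basis of $H_n$, so $H_n$ is finite-dimensional.
\end{proof}

\section{A case study: Interacting Fock 2--spaces}\label{twoSEC}

Let $K$ be a pre-Hilbert space and $\Phi\ne0$ a bilinear form on $K$. The \hl{interacting Fock $2$--space} $\cI(K,\Phi)$ of \cite[Section 8.E]{GS18} is $\Om\C\oplus K\oplus\Om_2\C$, where $\Om_2$ is a unit vector, with the creators
\[
a^*(x)\Om=x,\qquad a^*(x)y=\Phi(x,y)\Om_2,\qquad a^*(x)\Om_2=0\qquad(x,y\in K).
\]
We identify $A^*$ with $K$. The norm of $K$ controls the forms $\Phi_Y$ for $Y\in H_1$, and it can be added to any seminorm. So $\cI(K,\Phi)$ is regular if and only if $\norm{\Phi}_q<\infty$ for some Hilbertian seminorm $q$ on $K$.

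Here the quantity $\nu_2$ can be computed up to a factor $2$.

\begin{lem}\label{twolem}
Regard a $d\times d$ matrix $t$ as a vector in $\C^d\otimes\C^d$. Then
\[
\norm{t}_{2/3}\le\nu_2(t)\le2\norm{t}_{2/3}.
\]
\end{lem}

\begin{proof}
In matrix notation, $(T\otimes T)u$ is $TuT^{\mathsf T}$. If $t=\rho^{1/2}u(\rho^{1/2})^{\mathsf T}$ with $\tr\rho=1$, then H\"older's inequality for Schatten classes gives $\norm{t}_{2/3}\le\norm{u}_2$. This is the first inequality. For the second, take a singular value decomposition $t=U\Sigma W$. Then $t=TuT^{\mathsf T}$ with
\[
T=\begin{pmatrix}U\Sigma^{1/3}&W^{\mathsf T}\Sigma^{1/3}\end{pmatrix},\qquad u=\begin{pmatrix}0&\Sigma^{1/3}\\0&0\end{pmatrix}.
\]
Now \eqref{fact} gives $\nu_2(t)\le\norm{T}_2^2\norm{u}_2=2(\tr\Sigma^{2/3})^{3/2}$.
\end{proof}

\begin{thm}\label{twothm}\leavevmode
\begin{enumerate}
\item $\cI(K,\Phi)$ is regular if and only if $K$ has a spanning set $S$ such that the numbers $\norm{(\sqrt{p_ip_j}\,\Phi(x_i,x_j))_{i,j}}_{2/3}$ are bounded, as $(x_i)$ runs through the finite families in $S$ and $(p_i)$ through the probability vectors.
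\item If $K$ is complete and $\Phi$ is continuous, then $\cI(K,\Phi)$ is regular if and only if $\Phi$ is Hilbert--Schmidt.
\item Let $\Phi(x,y)=\AB{\bar x,y}$ for an antiunitary involution $x\mapsto\bar x$ of $K$. Then $\cI(K,\Phi)$ is regular if and only if $K$ is contained in the range of an operator $T$ on $\ol K$ with $\norm{T}_4<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{twolem}, the condition says that $\ind_2(S,\{\Om_2\})<\infty$. If it holds, restrict the seminorm from Proposition \ref{minimaxprop} to the span of the $\delta_s$ with $s$ in a Hamel basis contained in $S$. This gives a seminorm $q$ on $K$ with $\norm{\Phi}_q<\infty$. Conversely, given such a $q$, take its unit ball for $S$.

(2) This is a case of Corollary \ref{hilbcor}.

(3) Suppose $\norm{\Phi}_q<\infty$, and put $q'(x)^2:=q(x)^2+q(\bar x)^2+\norm{x}^2$. Let $G$ be the completion of $(K,q')$. The involution extends to an antiunitary $J$ on $G$, and the inclusion of $K$ extends to a contraction $T_0\colon G\to\ol K$. We have $\Phi(x,y)=\AB{Jx,T_0^*T_0y}_G$, so $\norm{T_0^*T_0}_2=\norm{\Phi}_{q'}<\infty$. The operator $T:=(T_0T_0^*)^{1/2}$ has $\norm{T}_4<\infty$, and its range equals that of $T_0$, which contains $K$.

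Conversely, let $T$ be given. For $x\in K$ let $q(x)$ be the norm of the preimage of $x$ in $(\ker T)^\perp$. With $J_0$ the involution extended to $\ol K$, we have $\AB{J_0Tu,Tv}=\AB{T^*J_0Tu,v}$. The antilinear operator $T^*J_0T$ has Hilbert--Schmidt norm at most $\norm{T}_4^2$. Hence $\norm{\Phi}_q<\infty$.
\end{proof}

\begin{ex}\label{invex}
The spaces in (3) are those of \cite[Example 5.6]{GS18}. They are adjointable and bounded, with $\norm{a^*(x)}=\norm{x}$. Open Problem 12 of \cite{GS18} asks whether they are always regular. They are not. The range of a compact operator is separable and contains no infinite-dimensional closed subspace. So both $K=\ell^2$ and $K=\C^{(\omega_1)}$ with orthonormal basis $(\delta_s)$ give irregular spaces, where the involution is complex conjugation.
\end{ex}

\section{Regularity: The thresholds}\label{threshSEC}

We use two theorems from set theory.

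The first is due to Bartoszy\'nski \cite{Bar84}; see also \cite[Section 2.3]{BJ95}. Let $h\colon\N\to\N$ be nondecreasing and unbounded. An \hl{$h$--slalom} is a sequence of sets $\Sigma_k\subset\N$ with $\#\Sigma_k\le h(k)$. It \hl{captures} $f\in\N^\N$ if $f(k)\in\Sigma_k$ for all large $k$. The theorem says that, for every such $h$, \emph{$\addN$ is the least cardinality of a set $F\subset\N^\N$ for which no $h$--slalom captures all members of $F$.}

The second is the existence of a Hausdorff gap \cite{Hau36}: \emph{There are sets $U_s,W_s\subset\N$ for $s<\omega_1$ such that $U_s\setminus U_t$ is finite for $s<t$, $U_s\cap W_t$ is finite for all $s,t$, and no set $U\subset\N$ makes all the sets $U_s\setminus U$ and $W_s\cap U$ finite.}

\begin{lem}\label{slalomlem}
Let $\tau\colon V\to Z$ be a linear map into a separable Banach space, where $\dim V<\addN$. Then there are vectors $z_j\in Z$ with $\sum_j\norm{z_j}^2\le1$ and a linear map $\gamma\colon V\to\ell^2$ such that $\tau v=\sum_j\gamma(v)_jz_j$ for all $v\in V$.
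\end{lem}

\begin{proof}
Let $Z_0$ be a countable dense additive subgroup of $Z$. For each $v$ in a Hamel basis of $V$, write $\tau v=\sum_{k\ge0}d_k(v)$ with $d_k(v)\in Z_0$ and $\norm{d_k(v)}\le8^{-k}$ for $k\ge1$. By Bartoszy\'nski's theorem there are sets $\Sigma_k\subset Z_0$ with $\#\Sigma_k\le k$ such that, for each basis vector $v$, we have $d_k(v)\in\Sigma_k$ for all large $k$. We remove from $\Sigma_k$ all elements of norm greater than $8^{-k}$.

Choose numbers $\ve_y>0$ with $\sum_{y\in Z_0}\ve_y^2\norm{y}^2<\infty$. Let $(z_j)$ list the vectors $\ve_yy$ for $y\in Z_0$, and the vectors $2^kd$ for $k\in\N$ and $d\in\Sigma_k$. Then $\sum_j\norm{z_j}^2<\infty$. For a basis vector $v$ and large $k_0$,
\[
\tau v=y+\sum_{k\ge k_0}2^{-k}\bigl(2^kd_k(v)\bigr)\qquad\text{with }y\in Z_0 .
\]
This is an expansion in the $z_j$ with square-summable coefficients. It defines $\gamma$ on the basis, and we extend linearly. Finally, rescale the $z_j$ and $\gamma$.
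\end{proof}

\begin{prop}\label{addprop}
Suppose $\cI$ is separable, every creator is bounded on every $H_n$, and $\dim A^*<\addN$. Then $\cI$ has a basing for which all $\Lambda_n$ are Hilbert--Schmidt. In particular, $\cI$ is regular.
\end{prop}

\begin{proof}
We construct linear maps $\gamma_n\colon A^*\to\ell^2$ and Hilbert--Schmidt operators $T_n\colon\ol{(\ell^2)^{\otimes n}}\to\ol{H_n}$ such that
\begin{equation}\label{Tn}
a_n\ldots a_1\Om=T_n\bigl(\gamma_n(a_n)\otimes\ldots\otimes\gamma_1(a_1)\bigr).
\end{equation}
Start with $T_0\colon1\mapsto\Om$. Given $T_n$, let $Z$ be the separable space of Hilbert--Schmidt operators from $\ol{(\ell^2)^{\otimes n}}$ to $\ol{H_{n+1}}$. Each creator extends continuously to $\ol{H_n}$, so $a\mapsto aT_n$ is a linear map $A^*\to Z$. Lemma \ref{slalomlem} gives $z_j\in Z$ and a map $\gamma_{n+1}$ with $aT_n=\sum_j\gamma_{n+1}(a)_jz_j$. Put $T_{n+1}(e_j\otimes u):=z_ju$. Then $\norm{T_{n+1}}_2\le1$, and \eqref{Tn} holds for $n+1$.

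Since $\dim A^*<\fb$, there is $g\in\N^\N$ that eventually dominates $n\mapsto\norm{\gamma_n(a)}$ for every $a$ in a Hamel basis of $A^*$. Hence
\[
q(a)^2:=\sum_n2^{-n}g(n)^{-2}\norm{\gamma_n(a)}^2
\]
is finite on all of $A^*$. Base $\cI$ on $A^*$ with any Hilbertian norm that dominates $q$. Then all $\gamma_n$ are bounded, and $\Lambda_n=T_n(\gamma_n\otimes\ldots\otimes\gamma_1)$ is Hilbert--Schmidt.
\end{proof}

The next two examples show that the bound on the dimension and the boundedness of the creators are both needed.

\begin{ex}\label{addex}
Put $h(k):=512^k$. Choose $F\subset\N^\N$ of cardinality $\addN$ such that no $h$--slalom captures all its members. Let $K\subset\ell^2(\N\times\N)$ be the linear span of the vectors
\[
x_f:=\sum_k2^{-k}e_{k,f(k)}\qquad(f\in F).
\]
It is invariant under complex conjugation. The space $\cI(K,\Phi)$ with $\Phi(x,y)=\AB{\bar x,y}$ is bounded, adjointable, and separable, and $\dim A^*\le\addN$. We claim it is irregular.

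Otherwise, Theorem \ref{twothm}(3) gives an operator $T$, which we extend by zero to $\ell^2(\N\times\N)$, such that $\norm{T}_4<\infty$ and $x_f=Tu_f$ for suitable $u_f$. Put $\Sigma_k:=\{j\colon\norm{T^*e_{k,j}}\ge4^{-k}\}$. We have
\[
\sum_{k,j}\norm{T^*e_{k,j}}^4=\sum_{k,j}\AB{e_{k,j},TT^*e_{k,j}}^2\le\norm{T}_4^4 ,
\]
so $\#\Sigma_k\le256^k\norm{T}_4^4\le h(k)$ for all large $k$. On the other hand,
\[
2^{-k}=\AB{T^*e_{k,f(k)},u_f}\le\norm{T^*e_{k,f(k)}}\,\norm{u_f}
\]
shows that $f(k)\in\Sigma_k$ as soon as $2^k\ge\norm{u_f}$. After emptying finitely many $\Sigma_k$, we have an $h$--slalom that captures every $f\in F$. This is a contradiction.
\end{ex}

\begin{ex}\label{gapex}
Let $(U_s,W_s)_{s<\omega_1}$ be a Hausdorff gap. Let $K\subset\ell^2$ be spanned by the finitely supported sequences and the vectors $x_t:=\sum_{k\in W_t}2^{-k}e_k$. Put $H_1:=H_2:=K$ and $H_n:=\{0\}$ for $n\ge3$. Let $a_s\colon H_1\to H_2$ be multiplication by the sequence that equals $k4^k$ at $k\in U_s$ and $0$ elsewhere. Since $U_s\cap W_t$ is finite, this multiplication is a symmetric operator from $K$ to $K$.

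Let $A^*$ be spanned by the $a_s$, the identity $H_1\to H_2$, and the operators $x\Om^*$ for $x\in H_1$, all extended by zero to the other sectors. We obtain a separable adjointable interacting Fock space with $\dim A^*\le\aleph_1$.

Suppose $q$ is regularizing. There is an uncountable set $J\subset\omega_1$ on which $q(a_s)$ is bounded. Put $U:=\bigcup_{s\in J}U_s$. As $J$ is cofinal, every $U_s\setminus U$ is finite. For fixed $t$, Observation \ref{sliceob} shows that
\[
\AB{x_t,a_sx_t}=\sum_{k\in U_s\cap W_t}k
\]
is bounded for $s\in J$. So every $W_t\cap U$ is finite, too. This contradicts the choice of the gap, and the space is irregular.
\end{ex}

\begin{proof}[Proof of Theorem \ref{threshthm}]
Part (1) follows from Corollary \ref{countcor} and Examples \ref{invex} and \ref{gapex}. Part (2) follows from Proposition \ref{addprop} and Example \ref{addex}.

For (3), let all $H_n$ be finite-dimensional. If $\dim A^*<\fb$, then one sequence eventually dominates $n\mapsto\norm{a\upharpoonright H_n}$ for every $a$ in a Hamel basis. So $\cI$ is regular by Proposition \ref{fdprop}. For an example of dimension at most $\fb$, take a set $F\subset\N^\N$ of cardinality $\fb$ that is not eventually dominated. Put $H_n:=\Om_n\C$ for unit vectors $\Om_n$, and let $A^*$ be spanned by the weighted shifts $\Om_{n-1}\mapsto f(n)\Om_n$ for $f\in F$. If there were numbers $c_n$ as in Proposition \ref{fdprop}, then $n\mapsto nc_{n-1}$ would eventually dominate all of $F$. So this space is irregular.

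The last assertion of the theorem is contained in Proposition \ref{fdprop}.
\end{proof}

\begin{cor}
The statement that every bounded separable interacting Fock space with $\dim A^*\le\aleph_1$ is regular is independent of ZFC, provided ZFC is consistent.
\end{cor}

\begin{proof}
The statement is equivalent to $\addN>\aleph_1$. This fails under the continuum hypothesis, and it holds under Martin's axiom with $2^{\aleph_0}>\aleph_1$; see \cite{MS70}.
\end{proof}

The same cardinal governs the size of the squeezing in \eqref{squeeze}.

\begin{thm}\label{contrthm}
Suppose $\cI$ is bounded, $A^*$ is separable in the operator norm, and $\dim A^*<\addN$. Then there are a basing and an adjointable, even, vacuum-preserving isometry $\xi\colon\cI\to\sF(H)$ for which $\vk$ is a contraction. In dimension $\addN$ there is a bounded space with norm-separable $A^*$ that admits no bounded squeezing.
\end{thm}

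\begin{proof}
Apply Lemma \ref{slalomlem} to the inclusion of $A^*$ into its norm closure, a space of bounded operators on $\ol{\cI}$. The map $\gamma$ is injective. Let $G$ be $A^*$ with the norm $\norm{\gamma(\bullet)}$. For finitely many $a_m\in A^*$ and $X_m\in\cI$,
\[
\Bigl\|\sum_ma_mX_m\Bigr\|=\Bigl\|\sum_jz_j\sum_m\gamma(a_m)_jX_m\Bigr\|\le\Bigl(\sum_j\Bigl\|\sum_m\gamma(a_m)_jX_m\Bigr\|^2\Bigr)^{\frac12}=\Bigl\|\sum_ma_m\otimes X_m\Bigr\|_{G\otimes\cI}.
\]
So Observation \ref{extob} gives the first assertion.

If $\vk$ is bounded, then the recursion $\xi\Lambda_{n+1}=\vk(\id_H\otimes\xi\Lambda_n)$ shows that every $\Lambda_n$ is bounded. Hence the basing is regular. Example \ref{addex} therefore proves the second assertion.
\end{proof}

\begin{rem}
Take the space of Theorem \ref{twothm}(3) with $K=\C^{(\N)}\subset\ell^2$. Its squeezing for the basing on $K$ is unbounded by \cite[Example 6.3]{GS18}, while Theorem \ref{contrthm} provides a contractive one for another basing. So boundedness of $\vk$ does depend on the basing. The comment to the contrary after \cite[Proposition 4.9]{GS18} is valid only for a change of the embedding with the basing fixed.
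\end{rem}

\section{Outlook}\label{olSEC}

Theorem \ref{critthm} applies to every interacting Fock space, but evaluating the index is a separate task. We have a formula, up to a constant factor, only in the situation of Lemma \ref{twolem}.

\medskip\noindent\textbf{Open Problem 1:} For $n\ge3$, is $\nu_n$ equivalent, with constants depending only on $n$, to an expression that involves no optimization over $\rho$?

\medskip
For bounded full spaces, adjointability was used in Theorem \ref{fullthm}(2) to make the sectors complete. Without it we have only the general criterion.

\medskip\noindent\textbf{Open Problem 2:} Describe the regular bounded full interacting Fock spaces with incomplete sectors directly in terms of the pre-Hilbert spaces $H_n$.

\end{document}
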